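\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{remark}[theo]{Remark}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\mA}{{\mathcal A}}
\newcommand{\mE}{{\mathcal E}}
\newcommand{\mK}{{\mathcal K}}
\newcommand{\mL}{{\mathcal L}}
\newcommand{\mM}{{\mathcal M}}
\newcommand{\mU}{{\mathcal U}}
\newcommand{\lxi}{{\langle \xi \rangle}}
\newcommand{\eps}{\epsilon}
\newcommand{\op}{\operatorname{op}}
\newcommand{\Rep}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of global existence for hyperbolic balance laws]{A short proof of global existence and decay for small solutions of general hyperbolic balance laws}
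\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of Sroczinski's theorem on the asymptotic stability of rest states in quasilinear hyperbolic balance laws without entropy. The dissipation conditions are converted into a symmetrizer and an explicit compensating matrix. The sign of the resulting energy then has to be checked only at the rest state, where it follows from Plancherel's theorem. The a priori estimates need neither para-differential calculus nor a G\r{a}rding inequality. The argument also yields more: it works in every dimension $d\ge1$, for $s>d/2+1$, and gives decay in $H^s$ without loss of a derivative.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many models of relaxation towards equilibrium lead to a system of balance laws
\begin{equation}\label{eq}
U_t+\sum_{j=1}^d f^j(U)_{x_j}=Q(U),\qquad Q(U)=\begin{pmatrix}0_{\R^m}\\ q(U)\end{pmatrix},
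\end{equation}
for a function $U(t,x)$, $t\ge0$, $x\in\R^d$, with values in a domain $\mU\subset\R^n$. The maps $f^j:\mU\to\R^n$ and $q:\mU\to\R^r$, $r=n-m$, are smooth. We prescribe
\begin{equation}\label{ic}
U(0,\cdot)=U_0
\end{equation}
close to a rest state $\bar U$, $Q(\bar U)=0$, and ask whether the source, which acts in only $r$ of the equations, keeps the solution smooth and drives it to $\bar U$.

The classical answer goes back to Kawashima \cite{Ka} and Shizuta and Kawashima \cite{SK}, and was developed for systems with a dissipative entropy by Yong \cite{Yo}, Bianchini, Hanouzet and Natalini \cite{BHN}, and Kawashima and Yong \cite{KY}. Building on work about second-order systems \cite{FS,Sr23}, Sroczinski \cite{Sr25} replaced the entropy by three conditions on the symbol, for intermediate, small and large wave numbers. This covers, for instance, multi-dimensional Jin--Xin systems. His result uses the following notion.

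\begin{defi}
Given Banach spaces $B_1,B_2$ of functions on $\R^d$, the state $\bar U$ is $B_1\to B_2$ stable with rate $\gamma(t)$ if, whenever $\|U_0-\bar U\|_{B_1}$ is small enough, \eqref{eq}, \eqref{ic} has exactly one solution with $U-\bar U\in C^0([0,\infty),B_2)\cap C^1([0,\infty),L^2)$, and
$$\|U(t)-\bar U\|_{B_2}\le C\gamma(t)\|U_0-\bar U\|_{B_1},\qquad t\ge0,$$
with $C$ independent of $U_0$.
\end{defi}

The main theorem of \cite{Sr25} asserts $H^s\cap L^1\to H^{s-1}$ stability with rate $(1+t)^{-d/4}$ for $d\ge3$ and $s>d/2+2$. Its proof para-linearizes the system and invokes an energy inequality from \cite{Sr23}, which rests on a version of the strong G\r{a}rding inequality. Related damping estimates without Friedrichs symmetry are due to Zumbrun \cite{Zu}, by para-differential methods, and to B\"arlin \cite{Ba} in one space dimension.

In the present work we prove the theorem by elementary means, in a stronger form. Apart from textbook facts on Sobolev spaces, the only result we quote is local well-posedness, which \cite{Sr25} quotes as well. The individual devices we use are known, and we name their sources as they appear. Our contribution is the observation that they suffice.

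The plan is as follows. Section 2 contains the hypotheses and the results. Section 3 deals with the linearization at bounded wave numbers and Section 4 with the quasilinear system. A lemma of linear algebra, used in both, is proved in Appendix A. Appendix B compares the argument with that of \cite{Sr25}.

\section{Setting and main results}

\textbf{Notation.} We write $\|\cdot\|_l$ for the norm of $H^l(\R^d)$ and $\langle\cdot,\cdot\rangle$ for the complex $L^2$ scalar product. Both the $L^2$ norm and the operator norm on $L^2$ are denoted by $\|\cdot\|$. Further, $\hat w(\xi)=\int e^{-ix\cdot\xi}w(x)\,dx$, $\lxi=(1+|\xi|^2)^{1/2}$, $\omega=\xi/|\xi|$, and $\op[b]$ is the Fourier multiplier with symbol $b(\xi)$. We put $\Pi_R=\op[1_{|\xi|\le R}]$. For a square matrix $M$, $\Rep M=\frac12(M+M^*)$.

Throughout, $d\ge1$ and $s>d/2+1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{sob}
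\|a\|_{W^{1,\infty}}\le C\|\lxi\hat a\|_{L^1}\le C\|a\|_s.
\end{equation}
We also use the standard product and composition estimates in $H^s$ \cite[Chapter 2]{BCD}: if $g$ is smooth near $0$ and $\|U\|_s$ is small, then
\begin{equation}\label{moser}
\|g(U)-g(0)\|_s\le C\|U\|_s,\qquad \|g(U)-g(0)-Dg(0)U\|_s\le C\|U\|_s^2 .
\end{equation}

\textbf{Assumptions on the equations.} Let $\bar U=0$, $U=(u,v)\in\R^m\times\R^r$, $A^j=Df^j$ and $A(U,\xi)=\sum_jA^j(U)\xi_j$. We assume:
\begin{enumerate}
\item[(H)] There is a smooth, uniformly positive definite Hermitian family $\Sigma$ on $\mU\times\Sp$, with bounded derivatives of all orders $\ge0$, such that $\Sigma(U,\omega)A(U,\omega)$ is Hermitian.
\item[(RH)] The spectrum of $L=q_v(0)$ lies in the open left half-plane.
\end{enumerate}
The linear substitution $(u,v)\mapsto(u,q_u(0)u+Lv)$ preserves the form of \eqref{eq}. We perform it once and for all, so that
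$$DQ(0)=\mL=\diag(0,L).$$
Write $A(\xi)=A(0,\xi)$, denote its blocks with respect to $(u,v)$ by $A_{11},A_{12},A_{21},A_{22}$, and set $\mM(\xi)=-iA(\xi)+\mL$.

\begin{defi}\label{def:sc}
Let $H,h$ be smooth $\C^{N\times N}$-valued maps on a manifold $\Omega$. We call $h$ stably compatible with $H$ at $\bar p\in\Omega$ if there is a smooth invertible matrix family $T$ near $\bar p$ such that
\begin{enumerate}
\item[(a)] $\Rep(T^{-1}HT)=0$ near $\bar p$, and $(T^{-1}HT)(\bar p)=\diag(\mu_1I,\dots,\mu_{\bar l}I)$ with distinct numbers $\mu_l$;
\item[(b)] the corresponding diagonal blocks of $\Rep(T^{-1}hT)(\bar p)$ are negative definite.
\end{enumerate}
\end{defi}

The dissipation conditions are the following.
\begin{enumerate}
\item[(D1)] For $\xi\ne0$ the spectrum of $\mM(\xi)$ lies in the open left half-plane.
\item[(D2)] On $\Omega=\Sp$, the family $A_{12}(\omega)L^{-1}A_{21}(\omega)$ is stably compatible with $-iA_{11}(\omega)$ at every point.
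\item[(D3)$'$] On $\Omega=\mU\times\Sp$, the constant family $\mL$ is stably compatible with $-iA(U,\omega)$ at every point $(0,\bar\omega)$.
\end{enumerate}

\begin{remark}\label{rem}
The conditions of the same names in \cite{Sr25} imply these. Indeed, \cite[Definition 3.1]{Sr25} gives (a) and (b) for $T=(J_{R1},\dots,J_{R\bar l})$, the matrix formed by the right projectors used there; the rows of $T^{-1}$ form the left projectors. Moreover, \cite{Sr25} works in the variables $(u,q(U))$. Their linearization at $0$ is our substitution, so (D1) and (D2) concern the same matrices. For $U\neq0$ the two symbols $A(U,\omega)$ differ by a smooth similarity which is the identity at $U=0$ and can be absorbed into $T$. Finally, $h$ enters Definition \ref{def:sc} only through $h(\bar p)$, so at the points $(0,\bar\omega)$ the matrix $\mL(U)$ of \cite{Sr25} may be replaced by $\mL$.
\end{remark}

\textbf{Linear estimates.} We need the linearized flow only at bounded wave numbers.

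\begin{prop}\label{prop:lin}
Assume (RH), (D1), (D2). For every $R>0$ there are $C,c>0$ such that for $|\xi|\le R$, $t\ge0$ and $b\in\C^r$
\begin{align}
\big|e^{t\mM(\xi)}\big|&\le Ce^{-c|\xi|^2t},\label{lin1}\\
\Big|e^{t\mM(\xi)}\begin{pmatrix}0\\ b\end{pmatrix}\Big|&\le C\big(|\xi|e^{-c|\xi|^2t}+e^{-ct}\big)|b|.\label{lin2}
\end{align}
\end{prop}

\textbf{Non-linear stability.} Our main result, proved in Section 4, reads as follows.

\begin{theo}\label{main}
Let $d\ge1$, $s>d/2+1$, and assume (H), (RH), (D1), (D2), (D3)$'$. There are $\eps_0,C>0$ such that for $N_0:=\|U_0\|_s+\|U_0\|_{L^1}<\eps_0$ the problem \eqref{eq}, \eqref{ic} has a solution $U\in C^0([0,\infty),H^s)\cap C^1([0,\infty),H^{s-1})$ with
$$\|U(t)\|_s\le C(1+t)^{-d/4}N_0,\qquad t\ge0.$$
For each $\sigma\in(d/2+1,s]$ it is the only solution in $C^0([0,\infty),H^\sigma)$.
\end{theo}

In particular, $\bar U$ is $H^s\cap L^1\to H^s$ stable with rate $(1+t)^{-d/4}$. For $d\ge3$ and $s>d/2+2$, the choice $\sigma=s-1$ and Remark \ref{rem} give \cite[Theorem 2.6]{Sr25}.

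\section{The linearized system}

In this section we prove Proposition \ref{prop:lin}. Stable compatibility enters the paper only through the next lemma, whose proof is in Appendix A. The matrix $K$ is a compensating matrix in the spirit of \cite{Ka,SK}.

\begin{lemma}\label{lem:SK}
Let $h$ be stably compatible with $H$ at every point of a compact set $\Omega_0\subset\Omega$. Then there are smooth Hermitian families $S,K$ on a neighbourhood of $\Omega_0$ with
\begin{equation}\label{SK}
S>0,\qquad \Rep(SH)=0,\qquad \Rep(Sh+KH)<0 .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:lin}]
\emph{Small wave numbers.} Let $\xi=\kappa\omega$ with $0\le\kappa\le1$. By (D2), Lemma \ref{lem:SK} applies on $\Sp$ to $H=-iA_{11}(\omega)$ and $h=A_{12}(\omega)L^{-1}A_{21}(\omega)$. It gives $\tilde S,\tilde K$ with
$$\Rep\big((\tilde S+\kappa\tilde K)(H+\kappa h)\big)=\kappa\Rep(\tilde Sh+\tilde KH)+O(\kappa^2).$$
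By (RH), $Y=\int_0^\infty e^{tL^*}e^{tL}dt$ is positive definite and $2\Rep(YL)=-I$.

Let $(u,v)(t)$ solve the ordinary differential equation with matrix $\mM(\xi)$. We replace $v$ by the damped mode $z=v-i\kappa L^{-1}A_{21}u$ (cf.\ \cite{CD}), all blocks being evaluated at $\omega$. Then
\begin{align*}
\dot u&=\kappa(H+\kappa h)u-i\kappa A_{12}z,\\
\dot z&=Lz-i\kappa A_{22}v-i\kappa L^{-1}A_{21}\dot u=Lz+O(\kappa|z|+\kappa^2|u|).
\end{align*}
Hence there are $c_0,C_0>0$ such that for small $\kappa$, uniformly in $\omega$,
\begin{align*}
\tfrac{d}{dt}\,u^*(\tilde S+\kappa\tilde K)u&\le-2c_0\kappa^2|u|^2+C\kappa|u||z|\le-c_0\kappa^2|u|^2+C_0|z|^2,\\
\tfrac{d}{dt}\,z^*Yz&\le-|z|^2+C\kappa|z|^2+C\kappa^2|u||z|\le-\tfrac12|z|^2+C\kappa^4|u|^2 .
\end{align*}
If $\kappa_0>0$ is small and $\kappa\le\kappa_0$, then $E=u^*(\tilde S+\kappa\tilde K)u+2(C_0+1)z^*Yz$ is equivalent to $|u|^2+|v|^2$ and satisfies $\dot E\le-\frac12c_0\kappa^2|u|^2-|z|^2\le-c\kappa^2E$. This is \eqref{lin1} for $|\xi|\le\kappa_0$.

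\emph{Intermediate wave numbers.} By (D1), each $\xi_0\ne0$ has a time $t_0>0$ with $|e^{t_0\mM(\xi_0)}|<\frac12$. This persists for $\xi$ near $\xi_0$, so that $|e^{t\mM(\xi)}|\le C2^{-t/t_0}$ there. Finitely many such neighbourhoods cover $\{\kappa_0\le|\xi|\le R\}$, and \eqref{lin1} follows.

\emph{Proof of \eqref{lin2}.} The function $y(t)=(0,e^{tL}b)$ satisfies $\dot y=\mM(\xi)y+iA(\xi)y$. Therefore
$$e^{t\mM(\xi)}y(0)=y(t)-\int_0^te^{(t-\tau)\mM(\xi)}iA(\xi)y(\tau)\,d\tau .$$
Now use $|y(\tau)|\le Ce^{-2c_1\tau}|b|$, with $c_1>0$ given by (RH), and \eqref{lin1} with $c$ decreased so that $c(1+R^2)\le c_1$.
\end{proof}

\section{Global existence and decay for the quasilinear system}

By (D3)$'$, Lemma \ref{lem:SK} applies to $H=-iA(U,\omega)$, $h=\mL$ and $\Omega_0=\{0\}\times\Sp$. We fix the resulting $S,K$, and a closed ball $B\subset\mU$ centred at $0$ such that they are defined near $B\times\Sp$. Thus
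\begin{gather}
S(U,\omega)A(U,\omega)=A(U,\omega)^*S(U,\omega)\quad\text{on }B\times\Sp,\label{sym}\\
S(0,\omega)>0,\qquad\Rep\big(S(0,\omega)\mL-iK(0,\omega)A(\omega)\big)<0\quad\text{on }\Sp.\label{neg}
\end{gather}
Below, $\delta\in(0,1]$ is always so small that a function with $\|U\|_s\le\delta$ takes values in $\frac14B$ and obeys \eqref{moser} for $g=A^j,Q$. A solution $U\in C^0([0,T],H^s)\cap C^1([0,T],H^{s-1})$ of \eqref{eq}, \eqref{ic} is called \emph{$\delta$-small} if $\|U(t)\|_s\le\delta$ on $[0,T]$. Constants never depend on $U$ or $T$. We put
$$X(t)=\sup_{0\le\tau\le t}(1+\tau)^{d/4}\|U(\tau)\|_s .$$

The theorem follows from a decay estimate and a damping estimate, a scheme familiar from the stability theory of relaxation shocks \cite{MZ}.

\begin{prop}\label{prop:decay}
For every $R>0$ there is $C>0$ such that each $\delta$-small solution with $U_0\in L^1$ satisfies
$$\|\Pi_RU(t)\|\le C(1+t)^{-d/4}\big(\|U_0\|_{L^1}+X(t)^2\big).$$
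\end{prop}

\begin{prop}\label{prop:energy}
There are $R,\delta,c,C>0$ such that each $\delta$-small solution satisfies
$$\|U(t)\|_s^2\le Ce^{-ct}\|U_0\|_s^2+C\int_0^te^{-c(t-\tau)}\big(\|\Pi_RU(\tau)\|^2+\|U(\tau)\|_s^3\big)\,d\tau .$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
We quote the local theory \cite[Chapter 7]{Me}, \cite[Chapter 5]{Ta}. Let $A^j,Q$ be smooth on $\R^n$, with $Q(0)=0$ and (H) valid on $\R^n$. Let $\sigma>d/2+1$ and $U_0\in H^\sigma$. Then $U_t+\sum_jA^j(U)U_{x_j}=Q(U)$, $U(0)=U_0$, has a maximal solution in $C^0([0,T^*),H^\sigma)\cap C^1([0,T^*),H^{\sigma-1})$, $T^*>0$. It is unique in this class on each interval $[0,T]$, and $\|U(t)\|_\sigma$ is unbounded if $T^*<\infty$.

We apply this with $\sigma=s$, after composing $A^j,Q,\Sigma$ with a smooth compactly supported map $\R^n\to B$ that is the identity on $\frac12B$. As long as $X(t)\le\delta$, the solution is a $\delta$-small solution of the original system. Insert Proposition \ref{prop:decay} into Proposition \ref{prop:energy} and use $\int_0^te^{-c(t-\tau)}(1+\tau)^{-d/2}d\tau\le C(1+t)^{-d/2}$. Since $X^4\le X^3$, this gives
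$$X(t)^2\le C_*\big(N_0^2+X(t)^3\big)$$
with some $C_*\ge1$. Decrease $\delta$ so that $C_*\delta\le\frac12$, and let $\eps_0=\delta/\sqrt{2C_*}$. For $N_0<\eps_0$ we have $X(0)<\delta$, and $X(t)\le\delta$ implies $X(t)\le\sqrt{2C_*}N_0<\delta$. As $X$ is continuous, the latter bound holds on all of $[0,T^*)$. Hence $T^*=\infty$, and the decay estimate is proved.

Any other solution in $C^0([0,\infty),H^\sigma)$ agrees with $U$ as long as it takes values in $\frac12B$, by local uniqueness. It is continuous in time with values in $L^\infty$, and $U$ stays in $\frac14B$. So the two agree for all times.
\end{proof}

The next proof gains half a power of $t$ from the conservation form and from \eqref{lin2}, as is done in \cite{BHN} for systems with entropy.

\begin{proof}[Proof of Proposition \ref{prop:decay}]
Write \eqref{eq} as
$$U_t+\sum_jA^j(0)U_{x_j}-\mL U=-\sum_jg^j(U)_{x_j}+\begin{pmatrix}0\\ g^0(U)\end{pmatrix},$$
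where $g^j(U)=f^j(U)-f^j(0)-A^j(0)U$ and $g^0(U)=q(U)-Lv$. These functions are $O(|U|^2)$, so the Fourier transform of each $g^j(U)$, $0\le j\le d$, is bounded by $C\|U\|^2$. Duhamel's formula and Proposition \ref{prop:lin} give, for $|\xi|\le R$,
$$|\hat U(t,\xi)|\le Ce^{-c|\xi|^2t}\|U_0\|_{L^1}+C\int_0^t\big(|\xi|e^{-c|\xi|^2(t-\tau)}+e^{-c(t-\tau)}\big)\|U(\tau)\|^2d\tau .$$
For $k=0,1$, the norm of $|\xi|^ke^{-c|\xi|^2t}$ in $L^2(|\xi|\le R)$ is at most $C(1+t)^{-d/4-k/2}$. Therefore
$$\|\Pi_RU(t)\|\le C(1+t)^{-\frac d4}\|U_0\|_{L^1}+CX(t)^2\int_0^t(1+t-\tau)^{-\frac d4-\frac12}(1+\tau)^{-\frac d2}d\tau .$$
Since $d\ge1$, the integrals over $[0,t/2]$ and $[t/2,t]$ are bounded by constant multiples of
$$(1+t)^{-\frac d4-\frac12}\int_0^t(1+\tau)^{-\frac12}d\tau\quad\text{and}\quad(1+t)^{-\frac d2}\int_0^t(1+\tau)^{-\frac34}d\tau,$$
respectively. Both are $O((1+t)^{-d/4})$.
\end{proof}

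It remains to prove Proposition \ref{prop:energy}. We use the scalar multipliers
$$Z_k=\op[e^{ik\cdot\omega}],\quad k\in\Z^d,\qquad\qquad\Lambda_\eps=\op\big[\lxi^s\langle\eps\xi\rangle^{-1}\big],\quad0<\eps\le1 .$$
The $Z_k$ are unitary on $L^2$. The following bounds are easy cases of the commutator estimates of Calder\'on and of Kato and Ponce.

\begin{lemma}\label{lem:comm}
For matrix-valued $a\in H^s$, and $w\in H^1$ or $w\in H^s$ respectively,
$$\|[Z_k,a]\partial_jw\|\le C|k|\|a\|_s\|w\|,\qquad\|[\Lambda_\eps,a]\partial_jw\|\le C\|a\|_s\|w\|_s,$$
with $C$ independent of $k$ and $\eps$.
\end{lemma}

\begin{proof}
For a scalar symbol $b$, the Fourier transform of $[\op[b],a]\partial_jw$ is bounded by
$$\int|b(\xi)-b(\eta)|\,|\eta|\,|\hat a(\xi-\eta)|\,|\hat w(\eta)|\,d\eta .$$
For $Z_k$, the inequality $\big|\xi/|\xi|-\eta/|\eta|\big|\le2|\xi-\eta|/|\eta|$ gives $|b(\xi)-b(\eta)||\eta|\le2|k||\xi-\eta|$. For $\Lambda_\eps$ we have $|\nabla b(\xi)|\le(s+1)\lxi^{s-1}$, whence
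$$|b(\xi)-b(\eta)||\eta|\le C\big(\langle\xi-\eta\rangle\langle\eta\rangle^s+\langle\xi-\eta\rangle^s\langle\eta\rangle\big).$$
In both cases Young's inequality $L^1*L^2\subset L^2$ and \eqref{sob} finish the proof.
\end{proof}

To turn $S$ into an operator we separate the variables $U$ and $\omega$, following Calder\'on and Zygmund \cite{CZ}. Take $\chi\in C_c^\infty((\frac12,2))$ with $\chi(1)=1$, and expand the smooth function $\chi(|y|)S(U,y/|y|)$ into a Fourier series in $y\in(-\pi,\pi)^d$. Its coefficients and their $U$-derivatives decay rapidly, so
\begin{equation}\label{series}
S(U,\omega)=\sum_{k\in\Z^d}S_k(U)e^{ik\cdot\omega},\qquad\sum_{k\in\Z^d}(1+|k|)\|S_k\|_{C^1(B)}<\infty .
\end{equation}
For a function $U$ with $\|U\|_s\le\delta$ define
$$P_U=\sum_kS_k(U(x))Z_k,\qquad\mA_U=\sum_jA^j(U(x))\partial_j,\qquad\mM_U=\mL-\mA_U .$$
By \eqref{series} and \eqref{sob}, $P_U$ is bounded on $L^2$, and
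\begin{equation}\label{P}
P_0=\op[S(0,\omega)],\qquad\|P_U-P_0\|\le C\|U\|_s .
\end{equation}

\begin{lemma}\label{lem:cancel}
For $\|U\|_s\le\delta$ and $w\in H^1$,
$$\big|\langle P_U\mA_Uw,w\rangle+\langle P_Uw,\mA_Uw\rangle\big|\le C\|U\|_s\|w\|^2 .$$
\end{lemma}

\begin{proof}
By density we may take $w$ to be a Schwartz function. Let $a_j=A^j(U(x))$ and $s_k=S_k(U(x))$. Commute $Z_k$ with $a_j$ in the first term and integrate by parts in the second. Their sum becomes
$$\sum_{k,j}\big\langle(s_ka_j-a_j^*s_k)Z_k\partial_jw,w\big\rangle+\sum_{k,j}\big\langle s_k[Z_k,a_j]\partial_jw-\big(\partial_j(a_j^*s_k)\big)Z_kw,w\big\rangle .$$
The first sum vanishes, because by \eqref{series} and \eqref{sym}, for each $x$,
$$\sum_{k,j}(s_ka_j-a_j^*s_k)Z_k\partial_jw(x)=(2\pi)^{-d}\int e^{ix\cdot\xi}\,i|\xi|\,(SA-A^*S)(U(x),\omega)\,\hat w(\xi)\,d\xi=0 .$$
In the second sum, $[Z_k,a_j]=[Z_k,a_j-A^j(0)]$ since $Z_k$ is scalar. By Lemma \ref{lem:comm}, \eqref{moser} and \eqref{sob}, each term is at most $C(1+|k|)\|S_k\|_{C^1(B)}\|U\|_s\|w\|^2$. This is summable by \eqref{series}.
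\end{proof}

Now we add the compensator, frozen at the rest state. For $R\ge1$ let
$$\mK=\op\big[1_{|\xi|>R}\,|\xi|^{-1}K(0,\omega)\big],\qquad G_U=P_U+\mK,$$
$$\beta_U(w)=\Rep\big(\langle G_U\mM_Uw,w\rangle+\langle G_Uw,\mM_Uw\rangle\big).$$
The operator $\mK$ is self-adjoint on $L^2$ and maps $L^2$ boundedly into $H^1$.

\begin{lemma}\label{lem:G}
There are $R,\delta,c,C>0$ such that for $\|U\|_s\le\delta$ and $w\in H^1$
$$\|G_U\|\le C,\qquad\Rep\langle G_Uw,w\rangle\ge c\|w\|^2,\qquad\beta_U(w)\le-c\|w\|^2+C\|\Pi_Rw\|^2 .$$
\end{lemma}

\begin{proof}
For $U=0$ all operators are Fourier multipliers, and the symbol $G(\xi)$ of $G_0$ is Hermitian. With $S,K$ evaluated at $(0,\omega)$, \eqref{sym} gives
$$\Rep\big(G(\xi)\mM(\xi)\big)=\begin{cases}\Rep\big(S\mL-iKA(\omega)\big)+|\xi|^{-1}\Rep(K\mL),&|\xi|>R,\\ \Rep(S\mL),&0<|\xi|\le R.\end{cases}$$
By \eqref{neg} we can fix $R$ so large that the first line is uniformly negative definite and $G(\xi)$ is uniformly positive definite. Plancherel's theorem then proves the lemma for $U=0$.

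For general $U$ we have $G_U-G_0=P_U-P_0$, which is controlled by \eqref{P}. Moreover,
\begin{align*}
\beta_U(w)-\beta_0(w)={}&-\Rep\big(\langle P_U\mA_Uw,w\rangle+\langle P_Uw,\mA_Uw\rangle\big)\\
&+\Rep\big(\langle(P_U-P_0)\mL w,w\rangle+\langle(P_U-P_0)w,\mL w\rangle\big)\\
&-2\Rep\langle(\mA_U-\mA_0)w,\mK w\rangle ,
\end{align*}
as the first line vanishes for $U=0$ by Lemma \ref{lem:cancel}. Each line is at most $C\|U\|_s\|w\|^2$ in modulus. For the first this is Lemma \ref{lem:cancel}, and for the second it is \eqref{P}. For the third, integrate by parts and use $\|A^j(U)-A^j(0)\|_{W^{1,\infty}}\le C\|U\|_s$ and $\|\mK w\|_1\le C\|w\|$. The assertion follows for small $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:energy}]
Take $R,\delta$ from Lemma \ref{lem:G}. All constants below are independent of $\eps$. The function $W=\Lambda_\eps U$ lies in $C^0([0,T],H^1)\cap C^1([0,T],L^2)$ and solves
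$$W_t=\mM_UW+F,\qquad F=\Lambda_\eps\big(Q(U)-\mL U\big)-\sum_j[\Lambda_\eps,A^j(U)-A^j(0)]\partial_jU .$$
By \eqref{moser} and Lemma \ref{lem:comm}, $\|F\|\le C\|U\|_s^2$. Since $H^{s-1}\subset L^\infty$, the map $t\mapsto U(t)$ is $C^1$ with values in $L^\infty$. By \eqref{series}, $t\mapsto G_{U(t)}$ is then $C^1$ in operator norm, and by the equation and \eqref{sob},
$$\|\partial_tG_U\|\le C\|U_t\|_{L^\infty}\le C\|U\|_s .$$
Set $\mE=\Rep\langle G_UW,W\rangle$. Using Lemma \ref{lem:G}, $\|W\|\le\|U\|_s$ and $\|\Pi_RW\|\le C\|\Pi_RU\|$, we see that $\mE$ is equivalent to $\|W\|^2$ and
\begin{align*}
\dot\mE&=\beta_U(W)+\Rep\big(\langle(\partial_tG_U)W,W\rangle+\langle G_UF,W\rangle+\langle G_UW,F\rangle\big)\\
&\le-c\,\mE+C\|\Pi_RU\|^2+C\|U\|_s^3 .
\end{align*}
Integrate this inequality in time and let $\eps\to0$, noting that $\|W(t)\|\to\|U(t)\|_s$.
\end{proof}

\appendix

\section{Stable compatibility}

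\begin{proof}[Proof of Lemma \ref{lem:SK}]
At each point, the pairs $(S,K)$ satisfying \eqref{SK} form a convex set. By a partition of unity it therefore suffices to construct $S,K$ near a given $\bar p\in\Omega_0$.

Take $T$ from Definition \ref{def:sc}, put $H'=T^{-1}HT$ and $h'=T^{-1}hT$, and let $g_{lk}$ be the blocks of $\Rep h'(\bar p)$. Define a constant block matrix $K'$ by
$$K'_{ll}=0,\qquad K'_{lk}=\frac{2g_{lk}}{\mu_l-\mu_k}\quad(l\ne k).$$
The $\mu_l$ are purely imaginary by (a), so $K'$ is Hermitian. At $\bar p$, the $(l,k)$ block of $\Rep(K'H')=\frac12(K'H'-H'K')$ is $\frac12(\mu_k-\mu_l)K'_{lk}$. This equals $-g_{lk}$ for $l\neq k$ and $0$ for $l=k$. Hence, by (b),
$$\Rep(h'+K'H')(\bar p)=\diag(g_{11},\dots,g_{\bar l\bar l})<0,$$
and $\Rep(h'+K'H')<0$ near $\bar p$ by continuity. Let $S=(T^{-1})^*T^{-1}$ and $K=(T^{-1})^*K'T^{-1}$. Then
$$SH=(T^{-1})^*H'T^{-1},\qquad Sh+KH=(T^{-1})^*(h'+K'H')T^{-1},$$
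which proves \eqref{SK}.
\end{proof}

\section{Key ideas in comparison with the earlier proof}

The hypotheses, the use of one algebraic lemma for both small and large wave numbers, and the gluing by a partition of unity are taken from \cite{Sr25}, which follows \cite{FS}. The proofs differ in three respects.

First, \cite{Sr25} obtains its Lyapunov matrices from smooth block diagonalizations of the perturbed symbol, one of them taken from unpublished notes of Freist\"uhler. Only two terms of their expansions matter, and these can be written down: $\tilde S+|\xi|\tilde K$ for small and $S+|\xi|^{-1}K$ for large wave numbers. The formula for $K'$ in Appendix A is the standard solution of a commutator equation. Humpherys \cite{Hu} used it to construct compensating matrices for symmetric systems.

Second, \cite{Sr25} derives the energy estimate from an inequality for a symbol that depends on $U$. Passing from such a symbol to its operator is what calls for the G\r{a}rding inequality of \cite{Sr23}. We separate the \emph{identity} \eqref{sym}, needed for all small $U$, from the \emph{inequality} \eqref{neg}, needed only at $U=0$. The identity costs one commutator and one integration by parts, and the inequality concerns a Fourier multiplier. In particular, a compensating matrix depending only on the rest state is available without an entropy, provided it is paired with the symmetrizer $S$. Lyapunov functionals built from the symbol were used earlier by Kreiss, Ortiz and Reula \cite{KOR}, under an eigenvalue condition that is uniform in the wave number.

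Third, the only linear term under the integral in Proposition \ref{prop:energy} involves $\Pi_RU$, whereas in \cite{Sr25} it is $\|U\|_{s-1}^2$. So Duhamel's formula is needed only at bounded wave numbers, where no derivative can be lost. The exponential weight in the same integral makes square integrability of $(1+t)^{-d/4}$ unnecessary. Together with \eqref{lin2}, this removes the restriction $d\ge3$.

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{Ba} J. B\"arlin, Nonlocalized damping estimates for hyperbolic systems of balance laws in one space dimension, arXiv:2604.27877.

\bibitem{BHN} S. Bianchini, B. Hanouzet and R. Natalini, Asymptotic behavior of smooth solutions for partially dissipative hyperbolic systems with a convex entropy, \emph{Comm. Pure Appl. Math.} 60 (2007), 1559--1622.

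\bibitem{CZ} A. P. Calder\'on and A. Zygmund, Singular integral operators and differential equations, \emph{Amer. J. Math.} 79 (1957), 901--921.

\bibitem{CD} T. Crin-Barat and R. Danchin, Partially dissipative hyperbolic systems in the critical regularity setting: the multi-dimensional case, \emph{J. Math. Pures Appl.} 165 (2022), 1--41.

\bibitem{FS} H. Freist\"uhler and M. Sroczinski, A class of uniformly dissipative symmetric hyperbolic-hyperbolic systems, \emph{J. Differential Equations} 288 (2021), 40--61.

\bibitem{Hu} J. Humpherys, Admissibility of viscous-dispersive systems, \emph{J. Hyperbolic Differ. Equ.} 2 (2005), 963--974.

\bibitem{Ka} S. Kawashima, \emph{Systems of a hyperbolic-parabolic composite type, with applications to the equations of magnetohydrodynamics}, PhD thesis, Kyoto University, 1983.

\bibitem{KY} S. Kawashima and W.-A. Yong, Decay estimates for hyperbolic balance laws, \emph{Z. Anal. Anwend.} 28 (2009), 1--33.

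\bibitem{KOR} H.-O. Kreiss, O. E. Ortiz and O. A. Reula, Stability of quasi-linear hyperbolic dissipative systems, \emph{J. Differential Equations} 142 (1998), 78--96.

\bibitem{MZ} C. Mascia and K. Zumbrun, Stability of large-amplitude shock profiles of general relaxation systems, \emph{SIAM J. Math. Anal.} 37 (2005), 889--913.

\bibitem{Me} G. M\'etivier, \emph{Para-differential Calculus and Applications to the Cauchy Problem for Nonlinear Systems}, Edizioni della Normale, Pisa, 2008.

\bibitem{SK} Y. Shizuta and S. Kawashima, Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation, \emph{Hokkaido Math. J.} 14 (1985), 249--275.

\bibitem{Sr23} M. Sroczinski, Global existence and decay of small solutions for quasi-linear second-order uniformly dissipative hyperbolic-hyperbolic systems, arXiv:2301.01685.

\bibitem{Sr25} M. Sroczinski, Global existence and asymptotic decay for small solutions of general quasilinear hyperbolic balance laws, arXiv:2510.09318.

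\bibitem{Ta} M. E. Taylor, \emph{Pseudodifferential Operators and Nonlinear PDE}, Birkh\"auser, 1991.

\bibitem{Yo} W.-A. Yong, Entropy and global existence for hyperbolic balance laws, \emph{Arch. Ration. Mech. Anal.} 172 (2004), 247--266.

\bibitem{Zu} K. Zumbrun, Pseudodifferential damping estimates and stability of relaxation shocks, arXiv:2407.14484.

\end{thebibliography}

\end{document}
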